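\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sB}{\mathsf{b}}
\newcommand{\sC}{\mathsf{c}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Edge Conductance of Interacting Quantum Hall Systems\\ from Shifts of the Fermi Points}
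\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mastropietro and Porta proved that the edge conductance of a weakly interacting quantum Hall system on a cylinder is the signed number of non-interacting edge modes, divided by $2\pi$. We give a shorter, self-contained proof, which includes the existence of all the limits in the definition. The marginal couplings are controlled by one symmetry: a renormalization group step commutes with shifts of the Fermi points. Linear algebra then forces the beta function to vanish. The value of the conductance follows from charge conservation and from locality in the bulk. The proof uses no reference model, no Schwinger--Dyson equation, and no estimate of cutoff corrections to Ward identities.
\end{abstract}

\tableofcontents

\section{Introduction}

\noindent{\bf Quantum Hall edges.} The boundary of a quantum Hall sample carries gapless modes \cite{Halp}. For free fermions, their signed number gives both the edge conductance and the bulk Hall conductivity \cite{Hat}. Bulk quantization survives interactions in the presence of a gap \cite{HM, GMP}. The edge is harder, because interactions between edge modes are marginal and produce anomalous exponents. After the special cases \cite{AMP, MPhel}, Mastropietro and Porta \cite{MP} proved that the edge conductance is quantized for any number of modes with generic Fermi momenta.

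\medskip

\noindent{\bf Contribution of this work.} We give a new proof of the main theorem of \cite{MP}, for the same models and the same order of limits. We quote three standard tools: the tree formula for fermionic cumulants, a determinant bound for the time-ordered propagator, and the Lieb--Robinson bound. The multiscale analysis is carried out in full. The paper \cite{MP} also compares the edge correlations with those of the multi-channel Luttinger model. That comparison is not part of the theorem, and we neither use it nor reprove it.

\medskip

\noindent{\bf Rigorous renormalization.} The main obstacle in a one-dimensional Fermi system is to show that the marginal couplings stay small. The first proofs used the exact solution of the Luttinger model \cite{BG, BGPS}. Benfatto and Mastropietro \cite{BM} replaced it by Schwinger--Dyson equations and anomalous Ward identities for a continuum reference model. This is the method of \cite{MP} and of later work such as \cite{PSS}. It requires a second multiscale construction, the removal of an ultraviolet cutoff, bounds on the corrections to the Ward identities, and a comparison of the two models. None of these steps appears below.

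Several of our ideas have precedents. That two conservation laws force the beta function to vanish goes back, in perturbation theory, to work on the Thirring model \cite{MT, GL}; see \cite{MDC} for Luttinger liquids. We treat the renormalization group as a map on a Banach space, as in \cite{GMR}. Writing this map as a conjugate of a dilation follows the formal theory of equivalent Wilson actions \cite{So}. The last step adapts the local computability of the Hall conductance \cite{KS}, through a flow across a line as in \cite[App.~C]{Ki}. From \cite{AMP, MP} we keep the passage to imaginary time, the separation of bulk and edge fields, and the use of charge conservation to fix the regular part of the response. To our knowledge, the one-step argument of Section \ref{sec:beta} is new.

\medskip

\noindent{\bf Outline of the proof.} Integrating out the bulk leaves a small potential for $n$ chiral fields. We iterate a single map on such potentials. Shifting the $n$ Fermi points in frequency and momentum gives $2n$ directions that are expanded by exactly the scale factor. There are only $n$ relevant directions, so these obey $n$ linear relations, which the map must preserve. The coefficients of the relations determine the marginal couplings, which therefore cannot move. This gives the existence of the limits. Charge conservation then expresses the conductance through correlations far from the edge. There the interaction can be switched off gradually in space, which reduces the computation to free fermions.

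\medskip

\noindent{\bf Structure of the paper.} Sections \ref{sec:model}--\ref{sec:main} contain the definitions and the theorem, and Section \ref{sec:wick} the Wick rotation. Section \ref{sec:func} reduces the model to $1+1$ dimensions. Section \ref{sec:RG} defines the renormalization group map, and Section \ref{sec:beta} constructs its fixed points. Section \ref{sec:lattice} applies this to the lattice correlations. Section \ref{sec:proof} computes the conductance.

\section{The model}\label{sec:model}

Let $\Lambda_L=(\Z/L\Z)\times\{1,\dots,L-2\}$. The rows $x_2=0,L-1$ carry the Dirichlet condition and are omitted. Each site has $M$ internal states $\sigma$. With $n_{x,\sigma}=a^+_{x,\sigma}a^-_{x,\sigma}$, the Hamiltonian is
\begin{equation}
\cH=\sum_{x,y}\big(a^+_x,H(x;y)a^-_y\big)+\lambda\sum_{x,y,\sigma,\sigma'}\big(n_{x,\sigma}-\tfrac12\big)w_{\sigma\sigma'}(x;y)\big(n_{y,\sigma'}-\tfrac12\big).
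\end{equation}
Here $H=H^*$ has range $\sqrt2$, and $w$ is real and of finite range. Both are restrictions of fixed bounded kernels on the half-plane that depend only on $x_1-y_1$, $x_2$ and $y_2$. We write $\langle\cdot\rangle_{\beta,L}$ for the Gibbs state of $\cH-\mu\mathcal N$, where $\mathcal N$ is the number operator. The Bloch Hamiltonian is $\hat H(k_1)=\sum_{z}e^{-ik_1z}H(z;\cdot,\cdot)$.

\begin{assu}\label{assu}
There is an open interval $I\ni\mu$ such that the following holds, uniformly in large $L$, for $k_1\in\frac{2\pi}L\Z$.
\begin{itemize}
\item[a)] The eigenvalues of $\hat H(k_1)$ in $I$ lie on finitely many branches $\varepsilon_\omega(k_1)$, with orthonormal eigenvectors $\xi^\omega(k_1)$. The discrete derivatives of $\varepsilon_\omega$ are bounded.
\item[b)] Each $\xi^\omega$ and its discrete derivatives are bounded by $Ce^{-cx_2}$ (a lower mode) or by $Ce^{-c(L-x_2)}$ (an upper mode).
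\item[c)] As $L\to\infty$, each branch converges to a $C^1$ function that crosses $\mu$ at one point $k_F^\omega$, with slope $v_\omega\ne0$.
\item[d)] Among the modes of one edge, modulo $2\pi$, the $k_F^\omega$ are distinct, and $k_F^{\omega_1}-k_F^{\omega_2}=k_F^{\omega_3}-k_F^{\omega_4}$ only if $(\omega_1,\omega_3)=(\omega_2,\omega_4)$ or $(\omega_1,\omega_2)=(\omega_3,\omega_4)$.
\end{itemize}
\end{assu}

\begin{rem}
\begin{itemize}
\item[a)] This is the part of \cite[Assumption 2.1]{MP} that we need. The sign in $\hat H$ is chosen so that the edge states are $e^{ik_1x_1}\xi^\omega$, as they are written there. Thus $v_\omega$ is the group velocity.
\item[b)] Some convention on the $L$-dependence of $H$ and $w$ is implicit in taking $L\to\infty$. We use only that the kernels are uniformly bounded and converge pointwise. No translation invariance in $x_2$ is assumed.
\end{itemize}
\end{rem}

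\section{Lattice current, transport coefficients and conservation laws}\label{sec:curr}

\subsection{Current and edge conductance}

Let $j_{(x,y)}=i(a^+_x,H(x;y)a^-_y)+\text{h.c.}$ and $j_{0,x}=n_x=\sum_\sigma n_{x,\sigma}$. Set
\[
j_{1,x}=j_{(x,x+e_1)}+\tfrac12\sum_\pm\big(j_{(x,x+e_1\pm e_2)}+j_{(x\pm e_2,x+e_1)}\big),
\]
and define $j_{2,x}$ by exchanging $e_1$ and $e_2$. The continuity equation is
\begin{equation}\label{eq:cont}
i[\cH,n_x]=-\sum_{\nu=1,2}(j_{\nu,x}-j_{\nu,x-e_\nu}).
\end{equation}
With $O(t)=e^{i\cH t}Oe^{-i\cH t}$, the response function and the edge conductance are
\begin{align}
G^{a,a'}_{\beta,L}(\eta,p_1)&=-i\int_{-\infty}^0dt\,e^{\eta t}\sum_{x_1}e^{-ip_1x_1}\sum_{x_2\le a}\sum_{y_2\le a'}\big\langle[n_x(t),j_{1,(0,y_2)}]\big\rangle_{\beta,L},\label{eq:Ga}\\
G&=\lim_{a'\to\infty}\lim_{a\to\infty}\lim_{p_1\to0}\lim_{\eta\to0^+}\lim_{\beta\to\infty}\lim_{L\to\infty}G^{a,a'}_{\beta,L}(\eta,p_1).\label{eq:G}
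\end{align}
As $L\to\infty$, the momentum $p_1$ is approximated by any sequence in $\frac{2\pi}L\Z$.

\subsection{Lattice Ward identities}

For $p=(p_0,p_1)$ with $p_0\in\frac{2\pi}\beta\Z$, define the truncated Euclidean correlations
\begin{equation}
K^{\beta,L}_{\mu\nu}(p;x_2,y_2)=\int_0^\beta dx_0\sum_{x_1}e^{-ip_0x_0-ip_1x_1}\big\langle j_{\mu,x}(-ix_0)\,;j_{\nu,(0,y_2)}\big\rangle_{\beta,L}.
\end{equation}
Write $(O,O')=\int_0^\beta e^{-ip_0t}\langle O(-it);O'\rangle\,dt$. Integration by parts and cyclicity of the trace give $([\cH,O],O')=ip_0(O,O')-\langle[O,O']\rangle$. The charge below height $a$ commutes with $j_{1,y}$ if $a>y_2+1$, and densities commute with each other. Hence (\ref{eq:cont}) yields
\begin{align}
p_0\sum_{x_2\le a}K^{\beta,L}_{01}((p_0,0);x_2,y_2)&=K^{\beta,L}_{21}((p_0,0);a,y_2)\qquad(a>y_2+1),\label{eq:W1}\\
(e^{ip_1}-1)\sum_{y_2\le a'}K^{\beta,L}_{01}((0,p_1);x_2,y_2)&=K^{\beta,L}_{02}((0,p_1);x_2,a').\label{eq:W2}
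\end{align}

\section{Main result}\label{sec:main}

\begin{thm}[Mastropietro--Porta {\cite[Theorem 4.1]{MP}}]\label{thm:main}
Under Assumption \ref{assu} there is $\lambda_0>0$ such that, for $|\lambda|<\lambda_0$, all the limits in (\ref{eq:G}) exist and
\[
G=\sum_{\omega\ \mathrm{lower}}\frac{\sgn v_\omega}{2\pi}.
\]
\end{thm}

The constants in the proof are chosen in this order: a norm parameter $\rho$, a large scale factor $\gamma$, a small radius $\epsilon$, a small initial scale $\delta$, and $\lambda_0$. Constants called $C_0$ do not depend on $\gamma$, while those called $C$ may. All of them depend on $w$ only through bounds on its size and range.

\section{Wick rotation}\label{sec:wick}

\begin{prop}\label{prp:wick}
Fix $p_1$. Suppose that, for large $\beta$, $K^{\beta,L}_{01}$ converges as $L\to\infty$ to some $K^\beta_{01}$ at all frequencies $p_0>0$. Suppose also that $K^\beta_{01}(\eta_\beta,p_1)\to K_{01}(\eta,p_1)$ whenever $\eta_\beta\to\eta>0$. Then
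\[
\lim_{\beta\to\infty}\lim_{L\to\infty}G^{a,a'}_{\beta,L}(\eta,p_1)=\sum_{x_2\le a}\sum_{y_2\le a'}K_{01}((\eta,p_1);x_2,y_2).
\]
\end{prop}

\begin{proof}
Let $\eta\in\frac{2\pi}\beta\Z$ be positive. In an eigenbasis with energies $E_m$ and Gibbs weights $\varrho_m$, both $-i\int_{-\infty}^0e^{\eta t}\langle[O(t),O']\rangle dt$ and $(O,O')$ at $p_0=\eta$ equal
\[
\sum_{m,n}\frac{(\varrho_m-\varrho_n)O_{mn}O'_{nm}}{i\eta-E_m+E_n}.
\]
So at these frequencies $G^{a,a'}_{\beta,L}$ is the corresponding sum of $K_{01}^{\beta,L}$.

The Lieb--Robinson bound \cite{NSY} states that $\|[O_x(t),O'_y]\|\le Ce^{v|t|-c|x-y|}$ for even local observables, uniformly in $L$. The sum over $x_1$ in (\ref{eq:Ga}) is therefore $O(1+|t|)$. Thus $G^{a,a'}_{\beta,L}$ is analytic in $\eta$ and bounded on each half-plane $\operatorname{Re}\eta>\eta_0>0$, uniformly in $\beta$ and $L$. A bounded analytic function on a half-plane is determined by its values on an arithmetic progression, by Blaschke's condition. Montel's theorem now gives convergence as $L\to\infty$ for every $\eta>0$. Equicontinuity in $\eta$ gives the limit $\beta\to\infty$.
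\end{proof}

\section{Functional integral formulation}\label{sec:func}

\subsection{Gaussian integration}

Positions lie in $\R^2$, or in a cylinder or torus with periods at least $1$. In Section \ref{sec:red} they also have a height $x_2$. A \emph{potential} $V$ is a series of monomials in Grassmann fields $\psi^\pm$, with equally many of each sign, and in two commuting sources $A^1,A^2$. Terms of degree two or more in the same source are always discarded. The kernels are complex measures. For a kernel $W$ with $n(W)\ge2$ fermionic legs, let $X=(X_i)$ be the positions of all its legs, and set
\[
|W|_r=\max_i\sup_{\Box}\int_{X_i\in\Box}e^{r\sqrt{\operatorname{diam}X}}\,d|W|,\qquad |V|_{\rho,r}=\sum_W\rho^{n(W)}|W|_r .
\]
Here $\Box$ runs over unit boxes, and discrete labels are summed.

The decay constant of a covariance $\Gamma=\langle\psi^-\psi^+\rangle$ is
\[
|\Gamma|_r=\sup_x\sum_\Box\sup_{y\in\Box}e^{r\sqrt{|x-y|}}\big(|\Gamma(x,y)|+|\Gamma(y,x)|\big),
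\]
with the sum taken over a tiling. A \emph{determinant bound} is a number $\kappa$ such that
\[
\big|\det(\langle e_i,e'_j\rangle\Gamma(x_i,y_j))_{i,j\le n}\big|\le\kappa^{2n}
\]
for all $n$, all points, and all vectors $e_i,e'_j$ of norm at most one. We use three facts.
\begin{itemize}
\item Determinant bounds add when covariances are added, by the Laplace expansion.
\item By Gram's inequality, a symbol $\Gamma(k)$ has the bound $(\int\|\Gamma(k)\|\frac{dk}{(2\pi)^2})^{1/2}$, with a Riemann sum in finite volume.
\item The time-ordered covariance with symbol $(ik_0+1)^{-1}$ has the bound $2$ for every $\beta$ \cite[Theorem 2.4]{PS}.
\end{itemize}

Consider $-\log\int d\mu_\Gamma(\phi)e^{-V(\psi+\phi)}$ as a power series in $V$. We call $T_\Gamma V$ its part with fermionic legs. The rest consists of an energy density $e_\Gamma(V)$, a term bilinear in $A^1,A^2$, and terms linear in one source, which play no role. By the tree formula \cite{AR, SW}, the term of order $N$ is
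\begin{equation}\label{eq:tree}
\frac{(-1)^{N-1}}{N!}\sum_{\tau}\int dP_\tau(s)\,e^{\sum_{i,j}s_{ij}\Delta_{ij}}\prod_{\{i,j\}\in\tau}(\Delta_{ij}+\Delta_{ji})\prod_{i=1}^NV(\psi_i)\Big|_{\psi_i=\psi}.
\end{equation}
Here $\tau$ runs over the trees on $\{1,\dots,N\}$, and $\Delta_{ij}$ contracts a field $\psi_i^-$ with a field $\psi_j^+$ through $\Gamma$. Each $P_\tau$ is a probability measure on positive semidefinite matrices with unit diagonal.

\begin{lem}\label{lem:tree}
Let $\kappa/2$ be a determinant bound for $\Gamma$.
\begin{itemize}
\item[a)] The term (\ref{eq:tree}) has $|\cdot|_{\rho,r}$-norm at most $(8|\Gamma|_r)^{N-1}|V|^N_{\rho+\kappa+1,r}$. This remains true if the weight involves the diameter of all points, contracted or not.
\item[b)] Let $V$ and $\Gamma$ be invariant under a group of translations, possibly combined with phases, whose periods are at least $\ell\geq1$. Let $\per$ denote periodization, and let $\kappa/2$ also be a determinant bound for $\Gamma^\per$. For $r'<r$ and small $V$,
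\[
|T_{\Gamma^\per}V^\per-(T_\Gamma V)^\per|_{\rho,r'}\le C\ell^{-2}|V|_{\rho+\kappa+2,r}.
\]
\end{itemize}
The same bounds hold for the terms without fermionic legs, the energy being taken per unit volume.
\end{lem}

\begin{proof}
a) Consider a vertex with $n$ legs and degree $d$ in $\tau$. Its tree legs can be chosen in $d!\binom nd$ ways. Each other leg is external, with weight $\rho$, or enters a determinant, with weight $\kappa$. The total is at most $d!(\rho+\kappa+1)^n$. The square root of the diameter is subadditive along the tree. Integrating from the leaves towards the anchored leg costs $|\Gamma|_r$ per line. Finally, Cayley's formula gives $\sum_\tau\prod_id_i!\le8^{N-1}N!$.

b) On the quotient, write each tree line $\Gamma^\per$ as a sum of translates of $\Gamma$, and unfold the tree. The result is the periodization of (\ref{eq:tree}), except that the determinant contains $\Gamma^\per$. If the unfolded points have diameter greater than $\ell/2$, the spare weight gives a factor $e^{-(r-r')\sqrt{\ell/2}}$. Otherwise the entries of the two determinants differ by $O(e^{-r\sqrt{\ell/2}})$. In that case interpolate linearly between them, which keeps the determinant bound $\kappa$. The derivative selects two legs, and raising $\rho$ by one pays for this choice.
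\end{proof}

Thus $T_\Gamma V$ is analytic in $\Gamma$ and in small $V$. Only the source-free part of $V$ needs to be small, since the sources can be rescaled.

All cutoff functions belong to the Gevrey class defined by $|\partial^jf|\le C^{j+1}(j!)^{3/2}$. Their Fourier transforms decay like $e^{-c|x|^{2/3}}$. Applying a Fourier multiplier $f$ to a leg multiplies $|W|_r$ by at most $\int e^{r\sqrt{|x|}}d|\check f|$. A multiplier that is needed only for $|k|\le1$ is tacitly cut off at $|k|=2$.

\subsection{Potentials in $1+1$ dimensions}

The fields $\psi^\pm_\omega$ on $\R^2$ carry a channel label. Set
\[
D_\omega(k)=ik_0+v_\omega k_1,\qquad\chi_\omega(k)=\chi(|D_\omega(k)|),
\]
where the cutoff $\chi$ is chosen so that $\chi_\omega=1$ near $0$ and $\chi_\omega=0$ for $|k|\ge1/4$. We often omit $\omega$. We write $Q_m=\int\psi^+m(-i\nabla)\psi^-$ for the quadratic potential with symbol $m$. We also write $n_\omega=\psi^+_\omega\psi^-_\omega$ and $N_\omega=\int n_\omega$.

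A potential is \emph{$(\fa,\theta)$-covariant} if it is unchanged by time translations, and by the translation $x_1\to x_1+\fa$ combined with $\psi^\pm_\omega\to e^{\mp i\theta_\omega}\psi_\omega^\pm$. It is \emph{invariant} if it is unchanged by all translations and, separately, by all such phase rotations. Averaging a covariant $V$ over these operations gives an invariant $\bar V$ of no greater norm. We set $V^\perp=V-\bar V$.

The \emph{symbol} of a kernel is its mean value per unit area on the plane waves $\psi^\pm=e^{\mp ik\cdot x}$, $A^1=e^{-ip\cdot x}$, $A^2=e^{ip\cdot x}$, with one momentum $k$ for each fermionic leg. For a covariant kernel it vanishes unless
\begin{equation}\label{eq:select}
\sum\pm k_0=0,\qquad\sum\pm(\theta_\omega+\fa k_1)\in2\pi\Z .
\end{equation}
The sums run over all legs, and a source counts with momentum $p$ and $\theta=0$.

Fix $\rho$. For $\frac12\le r\le1$ and $P\subset\R^2$, define
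\[
\|V\|_{r,P}=\inf|V'|_{r\rho,r}.
\]
The infimum is over the potentials $V'$ of the same covariance whose symbols agree with those of $V$ whenever all $|k|\le r$ and $p\in P$. We identify potentials at distance zero. By the Feynman rules in momentum space, $T_\Gamma$ respects this identification if $\Gamma(k)$ is supported in $|k|\le\frac12$. Let $\BB$ be the closed unit disc, and let $\cI_r$ be the Banach space of invariant potentials with norm $\|\cdot\|_{r,\BB}$. The same seminorms are used on cylinders and tori, where the fields are periodic up to phases.

We call a potential \emph{real} if its source-free part is fixed by the antilinear map that reverses the order of the fields and sends $\psi^\pm(x_0,x_1)$ to $\psi^\mp(-x_0,x_1)$. Gaussian integration and Fourier multipliers preserve reality if their symbols satisfy $f(k)^*=f(-k_0,k_1)$.

\subsection{Reduction to one space dimension}\label{sec:red}

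We take $1/\delta$ to be an integer, with $\delta<1/10$. We also require that every equality excluded by Assumption \ref{assu}d) fail by more than $10\delta$. Fix $\mu,\nu,x_2,y_2$.

\begin{prop}\label{prp:red}
Given $\rho$ and $\epsilon$, the following holds for small $\delta$, then small $|\lambda|$, large $\beta$, and large $L\ge\beta$.
\begin{itemize}
\item[a)] There are a constant $C_1$, independent of $x_2,y_2$, and a potential $V_0^{\beta,L}$ on the torus of sides $\delta\beta,\delta L$ such that
\[
K^{\beta,L}_{\mu\nu}(p;x_2,y_2)=B^{\beta,L}_{\mu\nu}(p;x_2,y_2)+C_1e^{-\sqrt{x_2}-\sqrt{y_2}}\,\mathcal K^{\beta,L}(p/\delta).
\]
Here $\mathcal K^{\beta,L}$ is the symbol of the $A^1A^2$ term of $\log\int d\mu_{\chi/D}\,e^{-V_0^{\beta,L}}$.
\item[b)] On the cylinder of time period $\delta\beta$ there are a potential $V_0^\beta$ for the lower modes and a source-free potential $V^\beta_{\rm up}$ for the upper modes, the latter depending on $L$, such that
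\[
\lim_{L\to\infty}\|V_0^{\beta,L}-(V_0^\beta+V^\beta_{\rm up})^\per\|_{1,\R^2}=0.
\]
Each of the two lies within $\epsilon(\delta\beta)^{-2}$ of the periodization of a potential on $\R^2$, called $V_0$ and $V_{\rm up}$ respectively. All four are real and $(\delta,k_F)$-covariant, with $\|\cdot\|_{1,\R^2}\le\epsilon$.
\item[c)] The limit $B_{\mu\nu}=\lim_\beta\lim_LB^{\beta,L}_{\mu\nu}$ exists, is continuous in $p$, and satisfies $|B_{\mu\nu}|\le Ce^{-\sqrt{|x_2-y_2|}}$. Let $b$ lie between $x_2$ and $y_2$. Changing $w$ only at heights farther than $l$ from $b$ changes $B_{\mu\nu}$ by at most $Ce^{-\sqrt l-\sqrt{|x_2-y_2|}}$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{The propagator.} Let $\sD(k)=ik_0+\hat H(k_1)-\mu$ for real $k$. If a matrix with exponentially decaying entries has a bounded inverse, then the inverse has exponentially decaying entries, as conjugation by $e^{cx_2}$ shows. By Assumption \ref{assu} and the Lipschitz continuity of $\hat H$, this applies to $\sD(k)$ away from the points $(0,k_F^\omega)$. It applies uniformly in large $L$, and in a complex neighbourhood.

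A point $k_*=(0,k_F^\omega)$ belongs to at most one mode of each edge. Let $\Xi$ be the isometry whose columns are these one or two vectors $\xi^\omega$, taken at the allowed momentum nearest to $k_F^\omega$. The other eigenvalues stay away from $\mu$. Hence $R=(\sD+\Xi\Xi^*)^{-1}$ is analytic, with exponentially decaying entries, in a fixed ball around $k_*$. Moreover
\begin{equation}\label{eq:wood}
\sD^{-1}=R+R\,\Xi\,\Sigma^{-1}\,\Xi^*R,\qquad\Sigma=1-\Xi^*R\,\Xi .
\end{equation}
At $k_*$ we have $R\,\Xi=\Xi+o(1)$ as $L\to\infty$. So $\Sigma=o(1)$ and $\nabla\Sigma=\Xi^*(\nabla\sD)\Xi+o(1)$ there. The Hellmann--Feynman formula and the localization at opposite edges give
\[
m(k):=\Sigma(k_*+k)-D(k)=O(|k|^2)+o(1).
\]
Put $\Gamma_\delta(k)=\chi_\omega(k/\delta)/D_\omega(k)$, a diagonal matrix. Near each $k_*$ define
\[
\Gamma_<(k_*+k)=R\,\Xi\,(1+\Gamma_\delta m)^{-1}\Gamma_\delta\,\Xi^*R,
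\]
and set $\Gamma_<=0$ elsewhere. Where the cutoffs equal one, $(1+\Gamma_\delta m)^{-1}\Gamma_\delta=\Sigma^{-1}$. Outside that region $\|\Gamma_\delta m\|\le\frac12$ for small $\delta$ and large $L$. Hence $\Gamma_>=\sD^{-1}-\Gamma_<$ has no singularity.

More precisely, $\Gamma_>-(ik_0+1)^{-1}$ satisfies Gevrey bounds in $k$ with the prefactor $C(1+k_0^2)^{-1}e^{-c|x_2-y_2|}$. So $\Gamma_>$ has a determinant bound, and decays like $e^{-c|x-y|^{2/3}}$ in space-time. These bounds depend on $\delta$ but not on $L$. By Poisson summation, the finite-volume covariance is its periodization, antiperiodic in time, and it obeys the same bounds.

\emph{The bulk integration.} The Dyson expansion and Wick's rule express $K^{\beta,L}_{\mu\nu}$ through $\log\int d\mu_{\sD^{-1}}e^{-\mathcal V}$. Here $\mathcal V$ is the normal-ordered interaction, plus $A^1j_\mu$ at height $x_2$ and $A^2j_\nu$ at height $y_2$. Integrate out $\Gamma_>$ using Lemma \ref{lem:tree}, with $r=4$ and a large field weight depending on $\delta$. The remaining covariance $\Gamma_<$ has finite rank. The two-step integral equals the original one, because both are analytic in a factor multiplying $\mathcal V$ and have the same Taylor series. The first step contributes $B^{\beta,L}_{\mu\nu}$. The bounds in c) follow from Lemma \ref{lem:tree}a), since a term affected by the change of $w$ contains a point at distance at least $l-C$ from height $b$.

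The integral over $\Gamma_<$ is obtained by substituting $R\,\Xi\,\psi^-$ and $\psi^+\Xi^*R$ for the fields, and integrating with the normalized weight $e^{-Q_m}d\mu_{\Gamma_\delta}$. Extract the phases $e^{\mp ik_F^\omega x_1}$ and rescale space-time by $\delta$, with the fields scaled as in (\ref{eq:alpha}) below. Then $\Gamma_\delta$ becomes $\chi/D$. The symbol $m$ becomes $\delta^{-1}m(\delta k)$, and by analyticity the corresponding potential has norm $O(\delta)+o(1)$. The other source-free terms have norm at most $C(\delta)|\lambda|$.

The columns of $R\,\Xi$ decay exponentially away from their edge. A term with a lower fermionic leg therefore gains a factor $Ce^{-\sqrt{x_2}}$ if it contains $A^1$, and a factor $Ce^{-\sqrt{y_2}}$ if it contains $A^2$. We remove these factors, and make the source terms small, by rescaling the sources. This proves a). Reality follows from $\cH=\cH^*$ and $R(k)^*=R(-k_0,k_1)$.

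\emph{The limits.} Terms with an upper leg and also a source or a lower leg tend to zero as $L\to\infty$, by the same decay. The lower vectors $\xi^\omega$ converge after a choice of phases. Indeed, each limit point is an eigenvector of the half-plane operator with eigenvalue $\mu$. Any such eigenvector is an approximate eigenvector in the strip, so it is asymptotically parallel to $\xi^\omega$. Consequently $R$ and $\Gamma_>$ converge at fixed heights. Dominated convergence in (\ref{eq:tree}) gives the convergence of the lower kernels and of $B^{\beta,L}_{\mu\nu}$. The comparisons between torus, cylinder and plane follow from Lemma \ref{lem:tree}b).
\end{proof}

\section{The renormalization group map}\label{sec:RG}

\subsection{A matrix calculus}

From now on, all covariances and multipliers are diagonal in $\omega$. Gaussian integration obeys $T_\Gamma T_{\Gamma'}=T_{\Gamma+\Gamma'}$. For small $m$ it also obeys
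\begin{equation}\label{eq:square}
T_\Gamma(Q_m+V)=Q_{m/(1+\Gamma m)}+\big(T_{\Gamma/(1+\Gamma m)}V\big)\big(\psi/(1+\Gamma m)\big),
\end{equation}
with the additional energy density $-\sum_\omega\int\log(1+\Gamma m)\frac{dk}{(2\pi)^2}$. This is completion of the square, or equivalently the summation of chains of $Q_m$ vertices. The notation $\psi/f$ means that each fermionic leg is multiplied by $1/f(k)$.

Let $g(k)=\left(\begin{smallmatrix}\sa&\sB\\ \sC&\sd\end{smallmatrix}\right)$ have determinant one, with $\sC$ supported in $|k|\le\frac12$, and with $\sB$ and $\sd-1$ small for $|k|\le2$. Define
\[
T_gV=Q_{\sB/\sd}+(T_{\sC/\sd}V)(\psi/\sd),\qquad e_g=e_{\sC/\sd}.
\]

\begin{lem}\label{lem:group}
Let $g''=gg'$. For small $V$ we have $T_gT_{g'}V=T_{g''}V$ and
\[
e_g(T_{g'}V)+e_{g'}(V)=e_{g''}(V)-\sum_\omega\int\log\frac{\sd''}{\sd\sd'}\,\frac{dk}{(2\pi)^2}.
\]
\end{lem}

\begin{proof}
Apply (\ref{eq:square}) with $\Gamma=\sC/\sd$ and $m=\sB'/\sd'$, so that $1+\Gamma m=\sd''/(\sd\sd')$. The field is then divided by $\sd''$ in total. The total covariance is $\sC'/\sd'+\sC/(\sd'\sd'')=\sC''/\sd''$. The quadratic symbol is $\sB/\sd+\sB'/(\sd\sd'')=\sB''/\sd''$. The last two equalities use $\det g'=\det g=1$.
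\end{proof}

\subsection{Dilations and shifts}

Let $\alpha=(\gamma,q,z)$, with $q_\omega\in\R^2$ near $0$ and $z_\omega\in\mathbb C$ near $1$. The potential $\alpha V$ is obtained from $V$ by the substitution
\begin{equation}\label{eq:alpha}
\psi^\pm_\omega(x)\to z_\omega\gamma^{-1/2}e^{\mp iq_\omega\cdot x}\psi_\omega^\pm(x/\gamma),\qquad A^i(x)\to\gamma^{-1}A^i(x/\gamma).
\end{equation}
Then $\alpha T_g=T_{\alpha g}\,\alpha$, where $(\alpha g)(k)$ is $g(q+k/\gamma)$ with $\sB$ multiplied by $z^2\gamma$ and $\sC$ divided by it. The function $E=(1-\chi)/D$ is smooth. Define
\[
u=\begin{pmatrix}1&-D\\E&\chi\end{pmatrix},\qquad g_\alpha=(\alpha^{-1}u)\,u^{-1},\qquad \cR_\alpha=\alpha\,T_{g_\alpha}.
\]
Note that $\det u=1$. Formally, $\cR_\alpha$ is the conjugate $T_u\,\alpha\,T_u^{-1}$. Explicitly, put $\chi'(k)=\chi_\omega(\gamma(k-q))$, $D'(k)=z^{-2}D(k-q)$ and $E'=(1-\chi')/D'$. The entries of $g_\alpha$ are
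\begin{equation}\label{eq:entries}
\sB=D-D',\qquad\sC=E'\chi-\chi'E,\qquad\sd=\chi'+E'D=1+E'(D-D').
\end{equation}
For $q=0$ and $z=1$, this is the usual integration of $(\chi-\chi')/D$ followed by rescaling. We write $e_\alpha=e_{g_\alpha}$. We let $F(p)$ denote the symbol of the $A^1A^2$ term produced by $T_{g_\alpha}$.

The map $\cR_\alpha$ preserves the functional integral on any torus where $D$ and $D'$ do not vanish at the allowed momenta. To see this, note that $e^{-Q_{\sB/\sd}}d\mu_{\chi'/D'}$ is proportional to the Gaussian measure with covariance $\sd\chi'/D$. Dividing the field by $\sd$ and adding the covariance $\sC/\sd$ gives $(\chi'+\sC D)/(\sd D)=\chi/D$. Therefore
\begin{equation}\label{eq:exact}
\int d\mu_{\chi/D}\,e^{-V}=\mathrm{const}\cdot e^{-(\text{terms without fermionic legs})}\int d\mu_{\chi/D}\,e^{-\cR_\alpha V},
\end{equation}
with a nonzero constant that does not depend on $V$.

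The \emph{shift of the Fermi points} by $s=(s_\omega)$, with $s_\omega\in\R^2$, is $\cS_s=\cR_{\tau_s}$, where $\tau_s=(1,s,1)$. Since $\alpha\tau_s=\tau_{\gamma s}\alpha$, we have two factorizations,
\begin{equation}\label{eq:fact}
g_{\alpha\tau_s}=(\tau_s^{-1}g_\alpha)\,g_{\tau_s}=(\alpha^{-1}g_{\tau_{\gamma s}})\,g_\alpha .
\end{equation}
Lemma \ref{lem:group} turns them into the identity on which the proof rests:
\begin{equation}\label{eq:commute}
\cR_\alpha\,\cS_s=\cS_{\gamma s}\,\cR_\alpha .
\end{equation}

\subsection{Estimates}

A kernel with $n$ fermionic legs and $n'$ source legs has dimension $\Delta=2-n/2-n'$. Thus $\Delta=1$ for $\psi^2$, $\Delta=0$ for $\psi^4$ and $A\psi^2$, and $\Delta\le-1$ in all other cases.

\begin{lem}\label{lem:est}
There are $\rho$ and $C_0$ such that the following holds for every integer $\gamma\ge9$, for $(q,z,s)$ near $(0,1,0)$, and for small $V$.
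\begin{itemize}
\item[a)] For $g=g_\alpha$ or $g_{\tau_s}$, and $r=1$ or $\frac34$, the map $T_g$ is analytic from $\|\cdot\|_{r,P}$ to $\|\cdot\|_{r-1/8,P}$, with derivative of norm at most $2$. It is smooth in the parameters. The energy density and the $A^1A^2$ kernel are likewise analytic and smooth.
\item[b)] If $W$ contains only kernels of dimension at most $\Delta\in\{1,0,-1\}$, then
\[
\|\alpha W\|_{1,\gamma P}\le C_0\gamma^{\Delta}\|W\|_{5/8,P}.
\]
\item[c)] The maps $\cR_\alpha:\cI_{3/4}\to\cI_1$ and $\cS_s:\cI_1\to\cI_{3/4}$ are jointly smooth in $V$ and the parameters. The same holds with any $P$ in place of $\BB$, the image of $\cR_\alpha$ being measured with $\gamma P$.
\end{itemize}
Parts a) and b) also hold on cylinders and tori that are antiperiodic in time and whose time period is the shortest period, provided $q_0=0$.
\end{lem}

\begin{proof}
By (\ref{eq:entries}), $|\sC/\sd|\le C_0(|k|^{-1}+|k-q|^{-1})$ on a fixed disc. This is integrable. Its Riemann sums are bounded too, because $|k_0|$ is at least half the frequency spacing. So there is a determinant bound $\kappa/2$ independent of $\gamma$. The decay constant is finite for each $\gamma$, and the multiplier $1/\sd$ has norm at most $17/16$ for parameters near $(0,1,0)$. With $\rho=16(\kappa+2)$, Lemma \ref{lem:tree} gives a).

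For b), a unit box dilates to $\gamma^2$ unit boxes, and the distance weight improves. So the norm of a kernel is multiplied by at most $3^n\gamma^{2-n/2-n'}$.

For c), consider an invariant kernel. Each channel has as many legs $\psi^+$ as $\psi^-$, so the phase in (\ref{eq:alpha}) depends only on differences of positions. A derivative in $q$ or $s$ therefore costs a factor $n\operatorname{diam}X$, and a derivative in $z$ costs a factor $n$. Lowering $r$ by $1/8$ absorbs these factors.
\end{proof}

Let $\cM$ be the finite-dimensional space of \emph{marginal couplings}
\[
t=\sum_\omega t_\omega\,Q^\omega_{k_1}+\sum_{\omega<\omega'}t_{\omega\omega'}\int n_\omega n_{\omega'}+\sum_{i,\omega}t^i_\omega\int A^in_\omega ,
\]
where $Q^\omega$ acts in channel $\omega$ only and $t_{\omega'\omega}=t_{\omega\omega'}$. Let $\mathcal E$ be the span of $\cM$, the $N_\omega$ and the $Q^\omega_D$. Let $J_0$ be the derivative at $V=0$ of $\cR_{\alpha_0}$, where $\alpha_0=(\gamma,0,1)$. We take $\gamma$ so large that every factor $C_0/\gamma$ below is at most $1/4$.

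\begin{lem}\label{lem:lin}
On $\cI_1$ and on $\cI_{3/4}$, the operator $J_0$ multiplies the $N_\omega$ by $\gamma$, and fixes $\cM$ and the $Q^\omega_D$. On the quotient by $\mathcal E$ it has norm at most $1/4$.
\end{lem}

\begin{proof}
The covariance $(\chi-\chi')/D$ is odd, so self-contractions of local monomials vanish. This gives the action on $\mathcal E$. The first-order part of $T_{g_{\alpha_0}}$ has norm at most one. From its output, subtract the Taylor polynomial of degree $\Delta$ at zero momentum of each symbol with $\Delta\ge0$. What is subtracted lies in $\mathcal E$, and its norm is bounded independently of $\gamma$.

Write a remainder as $\int e^{ik\cdot y}dW(y)$, where $y$ collects the relative positions and $k$ the independent momenta. After rescaling, Taylor's formula expresses it as
\[
\gamma^{\Delta}\,\gamma^{-\Delta-1}\int_0^1d\vartheta\,\frac{(1-\vartheta)^\Delta}{\Delta!}\int(ik\cdot y)^{\Delta+1}e^{i\vartheta k\cdot y/\gamma}\,dW(y).
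\]
The weight absorbs the powers of $y$. The powers of $k$ are bounded multipliers, since only $|k|\le1$ matters. So the remainder has norm $O(1/\gamma)$. The kernels with $\Delta\le-1$ are covered by Lemma \ref{lem:est}b).
\end{proof}

We use $q$ and $z$ to cancel the directions $N_\omega$ and $Q_D^\omega$. For invariant $V$, expand the source-free two-leg symbol as $\nu_\omega+\zeta_\omega D_\omega(k)+t_\omega k_1+O(|k|^2)$. Define $\alpha(V)$ and $\hR$ by
\[
D_\omega(q_\omega)=-\nu_\omega,\qquad z_\omega^{-2}=1+\zeta_\omega,\qquad\hR V=\cR_{\alpha(V)}V .
\]
If $V$ is real, then $\nu_\omega$ and $\zeta_\omega$ are real. In that case $q_{\omega,0}=0$, and $\cR_{\alpha(V)}$ preserves reality.

To first order, $D-D'=-\nu-\zeta D$. So the derivative of $\hR$ at $0$ is
\[
\hat JV=J_0\Big(V-\sum_\omega\nu_\omega N_\omega-\sum_\omega\zeta_\omega Q^\omega_D\Big).
\]
By Lemma \ref{lem:lin}, there is a $\hat J$-invariant splitting $\cI_1=\cM\oplus\cI^{\rm s}$. On $\cM$ we have $\hat J=1$. On $\cI^{\rm s}$ we have $\|\hat J\|\le1/3$ in an equivalent norm.

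\section{Vanishing of the beta function}\label{sec:beta}

The implicit function theorem, applied to the $\cI^{\rm s}$-component of $\hR V=V$, gives a unique smooth family $V(t)\in t+\cI^{\rm s}$, for small $t\in\cM$, such that
\begin{equation}\label{eq:pseudo}
\hR V(t)=V(t)+\fb(t),\qquad\fb(t)\in\cM,\qquad V(t)=t+O(|t|^2).
\end{equation}
The function $\fb$ is the beta function.

The parity map $\psi^\pm(x)\to i\psi^\pm(-x)$, $A^i(x)\to-A^i(-x)$ fixes $\cM$ and commutes with $\hR$, because $D$ and $E$ are odd and $\chi$ is even. By uniqueness it fixes $V(t)$. In particular $q=0$ at $V(t)$.

\begin{thm}\label{thm:beta}
For small $t$ we have $\fb(t)=0$. Moreover, at $V(t)$ we have $F(0)=0$.
\end{thm}

\begin{proof}
Let $|t|\le\epsilon$ and freeze $\alpha=\alpha(V(t))$. Let $U$ and $\fb_0$ be the source-free parts of $V(t)$ and $\fb(t)$, so that $\cR_\alpha U=U+\fb_0$. Let $J=\cR'_\alpha(U)$, acting on the source-free part of $\cI_{3/4}$. It differs from $J_0$ by $O(\epsilon)$. Hence its Riesz projection $\Pi$ for the spectrum near $\gamma$ has rank equal to the number of channels, and $\Pi N_\omega=N_\omega+O(\epsilon)$. Also, $\gamma^2$ is not in its spectrum.

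\medskip
\noindent\emph{Step 1: two generators of shifts.} Put $\bar\partial=\partial_1+iv_\omega\partial_0$, so that $\bar\partial D_\omega=0$. With derivatives taken in $s_\omega$ at $s=0$, define
\[
X_\omega(U)=v_\omega^{-1}\partial_1\cS_sU,\qquad\bar X_\omega(U)=\bar\partial\,\cS_sU .
\]
For $\tau_s$, formula (\ref{eq:entries}) reads
\[
\sB=D(s),\qquad\sd=1+E(k-s)D(s),\qquad\sC=E(k-s)\chi(k)-\chi(k-s)E(k).
\]
Thus $X_\omega(0)=N_\omega$ and $\bar X_\omega(0)=0$. The operator $\bar\partial$ annihilates $\sB$ and $\sd$ at $s=0$, and it sends $\sC$ to $\bar\partial\chi_\omega/D_\omega$. So the linear part of $\bar X_\omega$ has two terms. The first applies $\bar\partial$ to the momenta of channel $\omega$ in the symbols. The second is one self-contraction with covariance $\bar\partial\chi_\omega/D_\omega$. Since $\bar\partial|D|=vD/|D|$,
\[
\int\frac{\bar\partial\chi_\omega}{D_\omega}\frac{dk}{(2\pi)^2}=\frac{\sgn v_\omega}{2\pi}\int_0^\infty\frac{d\chi}{dr}\,dr=-\frac{\sgn v_\omega}{2\pi}.
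\]
For source-free $t'\in\cM$ we obtain
\begin{equation}\label{eq:anomaly}
\bar X_\omega'(0)\,t'=t'_\omega N_\omega+\frac{\sgn v_\omega}{2\pi}\sum_{\omega'\ne\omega}t'_{\omega\omega'}N_{\omega'} .
\end{equation}
These vectors, taken over all $\omega$, determine $t'$.

\medskip
\noindent\emph{Step 2: $\fb_0=0$.} Differentiate (\ref{eq:commute}) at $s=0$ and apply $\Pi$. For $Y=X_\omega$ and for $Y=\bar X_\omega$, this gives
\begin{equation}\label{eq:key}
(J-\gamma)\,\Pi\,Y(U)=\gamma\,\Pi\,\big[Y(U+\fb_0)-Y(U)\big].
\end{equation}
The vectors $\Pi X_\omega(U)=N_\omega+O(\epsilon)$ form a basis of the range of $\Pi$. So the choice $Y=X_\omega$ gives
\[
\|(J-\gamma)\Pi\|\le C|\fb_0|.
\]
Now take $Y=\bar X_\omega$. Since $\bar X_\omega(U)=O(\epsilon)$, the left side of (\ref{eq:key}) is $O(\epsilon|\fb_0|)$. The right side is $\gamma\bar X'_\omega(0)\fb_0+O(\epsilon|\fb_0|)$. By (\ref{eq:anomaly}), $|\fb_0|\le C\epsilon|\fb_0|$. Therefore $\fb_0=0$, and $J\Pi=\gamma\Pi$.

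\medskip
\noindent\emph{Step 3: the source couplings.} For constant sources, write
\[
V(t)=U+A^1Y_1+A^2Y_2+A^1A^2Y_{12}.
\]
The terms of (\ref{eq:pseudo}) linear in $A^i$ give $JY_i=\gamma(Y_i+\fb_i)$, where $\fb_i$ is a combination of the $N_\omega$. Applying $\Pi$ gives $\Pi\fb_i=0$, so $\fb_i=0$. This proves that $\fb(t)=0$.

\medskip
\noindent\emph{Step 4: $F(0)=0$.} By Step 3, $Y_i$ lies in the range of $\Pi$. By (\ref{eq:commute}), the $X_\omega(U)$ are eigenvectors of $J$ with eigenvalue $\gamma$, so they span that range. Hence $Y_i=\mathfrak d_i\,\cS_sU|_{s=0}$, where $\mathfrak d_i$ is a complex combination of derivatives in $s$. Both $Y_{12}$ and $\mathfrak d_1\mathfrak d_2\cS_sU|_{s=0}$ solve
\[
(\gamma^2-J)Y=\cR''_\alpha(U)(Y_1,Y_2),
\]
by (\ref{eq:pseudo}) and (\ref{eq:commute}) respectively. So they are equal, and
\[
F(0)=\mathfrak d_1\mathfrak d_2\,e_\alpha(\cS_sU)\big|_{s=0}.
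\]
Put $f(s)=e_{\tau_s}(U)$. Apply the energy identity of Lemma \ref{lem:group} to the two factorizations (\ref{eq:fact}), and use $\cR_\alpha U=U$. The result is
\begin{equation}\label{eq:energy}
e_\alpha(\cS_sU)=e_\alpha(U)+\gamma^{-2}f(\gamma s)-f(s),
\end{equation}
up to the sum over $\omega$ of a multiple of
\[
\int\log\frac{\sd_\alpha(k-s)}{\sd_\alpha(k)}\,dk+\int\log\frac{1+E(k-s)D(s)}{1+\gamma E(\gamma(k-s))D(s)}\,dk .
\]
Here $\sd_\alpha$ is the entry of $g_\alpha$. The first integral vanishes because $\sd_\alpha$ is constant outside a compact set. The second integrand has compact support, and it is a series in positive powers of $1/D(k-s)$ whose coefficients depend only on $|D(k-s)|$. It vanishes on angular integration. So (\ref{eq:energy}) is exact, and the Hessian of its right side at $s=0$ is zero.
\end{proof}

\begin{rem}
The matrix in (\ref{eq:anomaly}) is the first-order correction to the velocity matrix of the edge, which relates the currents to the densities. The factor $\sgn(v_\omega)/2\pi$ is the chiral anomaly. We only need to know that it is not zero.
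\end{rem}

\section{Connection with the lattice model}\label{sec:lattice}

\begin{prop}[Structure of the correlations]\label{prp:K}
Let $|\lambda|$ be small, and let $\Omega=\{p_0\ne0\}\cup\{0<|p|<\delta\}$. The limit $K_{\mu\nu}=\lim_\beta\lim_LK^{\beta,L}_{\mu\nu}$ exists along any allowed momenta tending to a point of $\Omega$, and it is continuous on $\Omega$. For $0<|p|<\delta$,
\begin{equation}\label{eq:edgebd}
|K_{\mu\nu}(p;x_2,y_2)-B_{\mu\nu}(p;x_2,y_2)|\le Ce^{-\sqrt{x_2}-\sqrt{y_2}}.
\end{equation}
Moreover, $\lim_{p_1\to0}K_{\mu\nu}((0,p_1);x_2,y_2)$ exists.
\end{prop}

The rest of this section proves the proposition. By Proposition \ref{prp:red}, it suffices to study $\mathcal K^{\beta,L}$. Momenta are now measured in units of $\delta$.

\subsection{The flow on the plane}

Starting from $V_0$, set $\alpha_h=\alpha(\bar V_h)$ and $V_{h+1}=\cR_{\alpha_h}V_h$. Let $F_h$ be the function $F$ produced at step $h$. We claim that, for some fixed point $V_\infty=V(t_\infty)$,
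\begin{equation}\label{eq:conv}
\|V_h\|_{1,\BB}\le C\epsilon,\qquad\|V_h-V_\infty\|_{1,\BB}\le C\epsilon\,2^{-h}.
\end{equation}
The same argument will apply to $V_{\rm up}$.

Assume the first bound up to step $h$. Then the potentials are real. Moreover, $V_{h+1}$ is covariant with $\fa_{h+1}=\delta\gamma^{-h-1}$ and $\theta_{h+1}=\theta_h+\fa_hq_{h,1}$, so that $|\theta_{h+1}-k_F|\le\delta$. By (\ref{eq:select}) and the choice of $\delta$, a symbol of dimension $\Delta\ge0$ can be nonzero only if it conserves the momentum and the charge of each channel. Such symbols are unchanged by averaging. Hence $V^\perp_{h+1}$ contains only kernels with $\Delta\le-1$.

Since $\cR_{\alpha_h}\bar V_h$ is invariant, $V_{h+1}^\perp=(\cR_{\alpha_h}V_h-\cR_{\alpha_h}\bar V_h)^\perp$. Lemma \ref{lem:est} then gives
\[
\|V^\perp_{h+1}\|\le\tfrac14\|V_h^\perp\|,\qquad\|\bar V_{h+1}-\hR\bar V_h\|\le C\|V_h^\perp\|\le C\epsilon\,4^{-h}.
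\]
Write $\bar V_h=V(t_h)+r_h$ with $r_h\in\cI^{\rm s}$. By Theorem \ref{thm:beta}, $\hR\bar V_h=V(t_h)+\hat Jr_h+O(\epsilon\|r_h\|)$. Therefore
\[
|t_{h+1}-t_h|\le C\epsilon\|r_h\|+C\epsilon\,4^{-h},\qquad\|r_{h+1}\|\le\tfrac25\|r_h\|+C\epsilon\,4^{-h}.
\]
For small $\epsilon$, this closes the induction and proves (\ref{eq:conv}).

\subsection{The contribution of each scale}

Since the sources need not be small, every $V_h$ also has a finite seminorm $\|\cdot\|_{1,\R^2}$. So $F_h$ is defined and continuous on $\R^2$. It has the following three properties.

\medskip
\noindent\emph{Small momenta.} On $\BB$, the function $F_h$ is the Fourier transform of a kernel of bounded norm. By (\ref{eq:conv}) and Theorem \ref{thm:beta},
\begin{equation}\label{eq:small}
|F_h(p)-F_h(0)|\le C|p|\quad(|p|\le1),\qquad|F_h(0)|\le C2^{-h}.
\end{equation}

\noindent\emph{Large momenta.} Let $\delta p\in\Omega$. If $|p|\le1$, let $h_p$ be the first $h\ge0$ with $\gamma^h|p|>2$. Otherwise let it be the first $h\ge0$ with $\gamma^h|p_0|>2$. For $h\ge h_p$, the rule (\ref{eq:select}) shows that the $A\psi^2$ symbols of $V_h$ vanish at source momentum $\gamma^hp$. All other source terms have $\Delta\le-1$.

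Let $y_h$ and $y'_h$ be the seminorms, with $P=\{\gamma^hp\}$, of the parts of $V_h$ with one and with two sources. For $h\ge h_p$, Lemma \ref{lem:est} gives
\[
y_{h+1}\le\tfrac14y_h,\qquad y'_{h+1}\le\tfrac14y'_h+Cy_h^2,\qquad|F_h(\gamma^hp)|\le C(y'_h+y_h^2).
\]
Consequently
\begin{equation}\label{eq:large}
|F_h(\gamma^hp)|\le C\,2^{h_p-h}\qquad(h\ge h_p),
\end{equation}
with a constant depending only on $h_p$. This argument uses only covariance and the smallness of the source-free parts.

If $|p|\le1$, the constant is also independent of $h_p$. Indeed, (\ref{eq:conv}) bounds $y_h$ and $y_h'$ as long as $\gamma^h|p|\le1$, and at most two further steps are needed to reach $h_p$. For the same reason, $F_h(\gamma^hp)$ is bounded during those steps.

\medskip
\noindent\emph{Convergence.} Choose an invariant, parity-invariant representative $\tilde V$ of $V_\infty$, and let $\alpha=\alpha(V_\infty)$. By (\ref{eq:conv}) and Lemma \ref{lem:est}, for each fixed $j$,
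\[
\|V_{h+j}-\cR_\alpha^j\tilde V\|_{1,\gamma^j\BB}\to0\qquad(h\to\infty).
\]
Here smoothness in $\alpha$ is needed only at invariant potentials. Thus $F_h$ converges locally uniformly to a continuous even function $F_\infty$, with $F_\infty(0)=0$.

\subsection{Infinite volume and zero temperature}

Run the flow on the cylinder and on the torus with the parameters $\alpha_h$ already found on the plane, for the lower and the upper channels. Since $q_{h,0}=0$, the fields remain antiperiodic in time, with period $\ell_h=\beta\fa_h$. Let $h_\beta$ be the first $h$ with $\ell_h\le4\pi$. At that step $\chi$ vanishes at all allowed momenta, so the integration is complete.

Consider one edge on the cylinder. Let $d_h$ be the distance between the source-free parts of $V_h^\beta$ and $V_h^\per$. Multipliers and rescalings commute with periodization. So Lemmas \ref{lem:tree}b) and \ref{lem:est} give, for $h+1<h_\beta$,
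\[
d_{h+1}\le C_0\gamma\,d_h+C\epsilon\,\ell_h^{-2},\qquad d_0\le\epsilon\,\ell_0^{-2}.
\]
Since $\ell_{h+1}^{-2}=\gamma^2\ell_h^{-2}$ and $C_0\gamma\le\gamma^2/4$, induction gives $d_h\le C\epsilon\,\ell_h^{-2}$. The source-free flow on the cylinder therefore stays small until it ends.

At fixed $\beta$ there are finitely many steps. The map $\cR_\alpha$ is additive on potentials that involve disjoint sets of channels. By Proposition \ref{prp:red}b) and the same two lemmas, the flow on the torus differs by $o(1)$, as $L\to\infty$, from the periodized sum of the two cylinder flows. Only the lower one contains sources. Iterating (\ref{eq:exact}) gives
\[
\lim_{L\to\infty}\mathcal K^{\beta,L}(p)=-\sum_{h<h_\beta}F_h^\beta(\gamma^hp),
\]
where $F^\beta_h$ is produced by the lower cylinder flow.

For each fixed $h$, the comparison with the plane, now including the sources, shows that $F_h^\beta-F_h\to0$ uniformly on the allowed momenta as $\beta\to\infty$. The bound (\ref{eq:large}) holds on the cylinder by the same proof, uniformly in $\beta$. Hence
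\begin{equation}\label{eq:sum}
\lim_{\beta\to\infty}\lim_{L\to\infty}\mathcal K^{\beta,L}(p)=-S(p),\qquad S(p)=\sum_{h\ge0}F_h(\gamma^hp).
\end{equation}
The series converges locally uniformly for $\delta p\in\Omega$. By (\ref{eq:small}) and (\ref{eq:large}), it is bounded for $0<|p|\le1$. This proves the existence and continuity of $K_{\mu\nu}$, and the bound (\ref{eq:edgebd}).

\subsection{The static limit}

Apply dominated convergence to (\ref{eq:sum}), using (\ref{eq:small}) and (\ref{eq:large}). Uniformly for $\gamma^{-1}\le|p|\le1$,
\[
\lim_{j\to\infty}S(\gamma^{-j}p)=\sum_{h\ge0}F_h(0)+\sum_{h\in\Z}F_\infty(\gamma^hp).
\]
The right side is continuous, even, and unchanged by $p\to\gamma p$. So there is a continuous function $\phi_\gamma$, of period $\log\gamma$, such that
\[
S(0,\pm e^{-y})=\phi_\gamma(y)+o(1)\qquad(y\to\infty).
\]
By (\ref{eq:sum}), $S$ does not depend on $\gamma$. Take for $\gamma$ a large power of $2$ and for $\gamma'$ a large power of $3$, with $\epsilon$ small enough for both. The function $\phi_\gamma(y+\log\gamma')-\phi_\gamma(y)$ is periodic and tends to zero, so it vanishes. Thus $\phi_\gamma$ has two incommensurable periods, and it is constant. This completes the proof of Proposition \ref{prp:K}.\qed

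\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\paragraph{Existence of the limits.} Let $\Upsilon(x_2,y_2)=\lim_{p_1\to0}K_{01}((0,p_1);x_2,y_2)$ and $B(x_2,y_2)=B_{01}(0;x_2,y_2)$. By Propositions \ref{prp:wick} and \ref{prp:K}, the four inner limits in (\ref{eq:G}) exist and give $\sum_{x_2\le a}\sum_{y_2\le a'}\Upsilon(x_2,y_2)$. We also have
\begin{equation}\label{eq:UB}
|\Upsilon-B|\le Ce^{-\sqrt{x_2}-\sqrt{y_2}},\qquad|B|\le Ce^{-\sqrt{|x_2-y_2|}}.
\end{equation}
Pass to the limit $L,\beta\to\infty$ in (\ref{eq:W1}) and (\ref{eq:W2}), at small nonzero momentum, and then let $a,a'\to\infty$. The right sides tend to zero, so
\begin{equation}\label{eq:sumrules}
\sum_{x_2}K_{01}((p_0,0);x_2,y_2)=0,\qquad\sum_{y_2}K_{01}((0,p_1);x_2,y_2)=0 .
\end{equation}
The first identity, with (\ref{eq:edgebd}) and $p_0\to0$, gives $|\sum_{x_2}B(x_2,y_2)|\le Ce^{-\sqrt{y_2}}$. By (\ref{eq:UB}), $\Upsilon$ obeys the same bound. So the last two limits in (\ref{eq:G}) exist, and $G=\sum_{y_2}\sum_{x_2}\Upsilon(x_2,y_2)$.

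\paragraph{The conductance as a bulk quantity.} The second identity in (\ref{eq:sumrules}) gives $\sum_{y_2}\Upsilon(x_2,y_2)=0$ for every $x_2$. Therefore, for every height $b$,
\[
\sum_{y_2\le b}\sum_{x_2}\Upsilon(x_2,y_2)=\sum_{x_2,y_2}(1_{y_2\le b}-1_{x_2\le b})\,\Upsilon(x_2,y_2).
\]
On the right, one of the two heights exceeds $b$ in every nonzero term. By (\ref{eq:UB}), we may replace $\Upsilon$ by $B$ with an error that vanishes as $b\to\infty$. Making the dependence on $w$ explicit,
\begin{equation}\label{eq:flow}
G(w)=\Phi_b(w)+o(1),\qquad\Phi_b(w)=\sum_{x_2,y_2}(1_{y_2\le b}-1_{x_2\le b})\,B(x_2,y_2).
\end{equation}
The error is uniform over all $w$ of given size and range.

\paragraph{Removing the interaction.} Let $w^b$ be the restriction of $w$ to pairs of sites at heights at most $2b$. Assumption \ref{assu} concerns only $H$, so everything proved so far applies to $w^b$. Within distance $b$ of height $b$, the interaction $w^b$ agrees with $w$. Within distance $b$ of height $3b$, it vanishes. Proposition \ref{prp:red}c) and (\ref{eq:flow}) give, with errors that vanish as $b\to\infty$,
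\[
G(w)\simeq\Phi_b(w)\simeq\Phi_b(w^b)\simeq G(w^b)\simeq\Phi_{3b}(w^b)\simeq\Phi_{3b}(0)\simeq G(0).
\]
Hence $G(w)=G(0)$.

\paragraph{The free value.} Let $w=0$, and let $\sD$ and $\xi^\omega$ now denote the half-plane limits. For small $p\neq0$, Wick's rule gives
\[
\sum_{x_2}\sum_{y_2\le a'}K_{01}(p;x_2,y_2)=-\int\frac{dk}{(2\pi)^2}\operatorname{Tr}\big[I^{a'}(k_1,p_1)\,\sD(k+p)^{-1}\,\sD(k)^{-1}\big].
\]
Here $I^{a'}$ is the smooth finite-rank symbol of the current below height $a'$. As $a'\to\infty$, the operator $I^{a'}(k_1,0)$ tends strongly to $\partial_{k_1}\hat H$. By (\ref{eq:wood}),
\[
\sD(k)^{-1}=\sum_{\omega\ \rm lower}1_{|k_1-k_F^\omega|\le\delta}\,\frac{\xi^\omega\xi^{\omega*}}{D_\omega(k_0,k_1-k_F^\omega)}+O\Big(\frac1{1+|k_0|}\Big).
\]
The singular terms lie in $L^{3/2}$ and the remainder lies in $L^2\cap L^3$. By H\"older's inequality, every product that contains a remainder is continuous at $p=0$. In the product of two singular terms we may replace $I^{a'}$ by its value at $(k_F^\omega,0)$, again with an error continuous at $p=0$. Integration in $k_0$ gives
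\[
-\int\frac{dk}{(2\pi)^2}\frac1{D_\omega(k)D_\omega(k+p)}=\int\frac{dk_1}{2\pi}\,\frac{\sgn(v_\omega(k_1+p_1))-\sgn(v_\omega k_1)}{2D_\omega(p)}=\frac{\sgn v_\omega}{2\pi}\,\frac{p_1}{D_\omega(p)}.
\]
Altogether,
\[
\sum_{x_2}\sum_{y_2\le a'}K_{01}(p;x_2,y_2)=\sum_{\omega\ \rm lower}\frac{\sgn v_\omega}{2\pi}\,\frac{p_1}{D_\omega(p)}\,\big\langle\xi^\omega,I^{a'}(k_F^\omega,0)\,\xi^\omega\big\rangle+\varphi(p),
\]
with $\varphi$ continuous at $0$. The first identity in (\ref{eq:sumrules}) forces $\varphi(0)=0$. At $p_0=0$ we have $p_1/D_\omega(p)=1/v_\omega$. As $a'\to\infty$, the matrix element tends to $\langle\xi^\omega,\partial_{k_1}\hat H\,\xi^\omega\rangle=v_\omega$. Therefore
\[
G=G(0)=\sum_{\omega\ \rm lower}\frac{\sgn v_\omega}{2\pi}.
\]
This proves Theorem \ref{thm:main}.\qed

\end{document}
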